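\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\upharpoonright}

\title[Completing weakly o-minimal groups]{A short proof of the completion theorem for groups definable in weakly o-minimal non-valuational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftheriou showed that a group $G$ definable in a weakly o-minimal non-valuational structure is dense in a smallest group $K$ definable in the canonical o-minimal extension. We give a short proof that uses no group chunk theorem. The group $K$ is generated by germs of left translations, and one elementary lemma yields both its definability and its minimality. The argument applies, in an o-minimal expansion of an ordered group, to any group whose universe has definable closure and whose operations are restrictions of definable maps.
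\end{abstract}

\maketitle

\section{Introduction}

Much is known about groups definable in o-minimal structures, beginning with Pillay's construction of their manifold topology \cite{pi}. To use this knowledge in another structure, one can try to place each of its definable groups inside an o-minimal one. Eleftheriou \cite{el} did so for weakly o-minimal non-valuational structures, on the way to Pillay's Conjecture in that setting. The purpose of this paper is to simplify the proof of his embedding theorem.

A densely ordered structure is \emph{weakly o-minimal} when each of its definable unary sets has finitely many convex components. If it expands an ordered group, it is \emph{non-valuational} when $\{0\}$ is its only definable proper convex subgroup. These structures were studied by Macpherson-Marker-Steinhorn \cite{mms} and by Wencel \cite{wen, wen2}. Wencel attached to each such $\CM$ an o-minimal structure $\CN$, the \emph{canonical o-minimal extension}, whose universe $N\supseteq M$ consists of the definable cuts of $M$.

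We fix such $\CM$ and $\CN$, and always allow parameters in definitions. We write $\cl$ for closure in the product of the order topologies, and $\cl_K$ for closure in Pillay's topology on an $\CN$-definable group $K$. The dimension of a set definable in $\CM$, or in $\CN$, is its usual topological dimension in that structure.

\begin{theorem}[{\cite[Theorem 1.1]{el}}]\label{main}
Every $\CM$-definable group $G$ is a subgroup of an $\CN$-definable group $K$ with the following properties.
\begin{enumerate}
\item Whenever $G$ is a subgroup of an $\CN$-definable group $H$, some $\CN$-definable embedding $K\to H$ is the identity on $G$.
\item $\cl_K(G)=K$ and $\dim K=\dim G$.
\end{enumerate}
\end{theorem}

The proof in \cite{el} has three stages. The operations of $G$ are first extended to $\CN$ and cut down to a group chunk, which is subject to four axioms. A group chunk theorem, in the tradition of Weil \cite{weil} and van den Dries \cite{vdd-weil}, is then proved. There, two pairs are multiplied by finding equivalent pairs whose middle terms cancel, and one has to check that the product exists, is well defined, is associative and extends the given one. Finally, minimality is obtained by building a second chunk and comparing the two resulting groups. Other theorems that produce a group from generic data are due to Hrushovski and Rideau-Kikuchi \cite[Proposition 3.15]{hr} and to Peterzil-Pillay-Point \cite[Sections 4 and 5]{ppp}; see also O'Gorman \cite{og}. We use none of these results.

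Several ideas below come from this earlier work. Recovering a group from germs of left translations goes back to Weil and, in model theory, to Hrushovski \cite{hru}. In particular, Edixhoven-Romagny \cite{er} and Peterzil-Pillay-Point \cite{ppp} work with the group generated by these germs, and it is a familiar feature of the method that two factors suffice. The observation that an $\CN$-definable condition true on $G$ is true on a large part of $\cl(G)$ is used in \cite[Proposition 3.4]{el}. What we add is a shorter route from these ideas to Theorem \ref{main}. The statement that two factors suffice and the minimality of $K$ both come from Lemma \ref{graph}, whose proof is a substitution. No chunk is constructed, no group axiom is verified on pairs, and no homomorphism identity is checked on representatives.

\medskip\noindent\textbf{Outline of the strategy.}
Section \ref{sec-comp} contains the whole group-theoretic argument, and takes place in a single o-minimal structure. We let $K$ be generated by the germs $\lambda_a$ of left translations, and see that each $\gamma\in K$ equals $\lambda_{\gamma(z)}\circ\lambda_z^{-1}$ for almost all $z$. This formula makes $K$ definable, shows that no proper definable subgroup contains $G$, and gives the dimension of $K$. In Section \ref{sec-wom}, we read off the hypotheses of that argument from Wencel's cell decomposition.

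\medskip\noindent\textbf{Terminology/notation.}
Embeddings of groups are injective homomorphisms. As usual, we regard an $n$-th cartesian power as a subset of a higher one by appending a fixed tuple, and containments such as $G\leqslant K$ are read accordingly. (Such a convention is also implicit in \cite{el}, where $K$ is the union of a subset of $N^n$ and a subset of $N^{2n}$.) Numbered references to \cite{el} and \cite{bhp} are to the arXiv versions.

\section{A completion theorem}\label{sec-comp}

In this section, $\CR$ is an o-minimal expansion of an ordered group, and `definable' refers to $\CR$. We use the following standard facts, in which $A$, $B$ are definable sets and $\dim\emptyset=-\infty$. See \cite[Chapter 4, \S1]{vdd} for (D1)--(D3), \cite[Chapter 6, \S1]{vdd} for (D4), and \cite{pi} for (D5).
\begin{enumerate}
\item[\textbf{(D1)}] We have $\dim(A\cup B)=\max\{\dim A,\dim B\}$ and $\dim(A\times B)=\dim A+\dim B$. Definable maps do not raise dimension.
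\item[\textbf{(D2)}] In a definable family of sets, having a given dimension is a definable condition. If all fibers of a definable surjection $A\to B$ have dimension at least $d$, then $\dim A\ge \dim B+d$.
\item[\textbf{(D3)}] If $A\ne\emptyset$, then $\dim(\cl(A)\sm A)<\dim A$.
\item[\textbf{(D4)}] Definable equivalence relations have definable sets of representatives.
\item[\textbf{(D5)}] In Pillay's topology on a definable group $K$, every non-empty open set has a definable subset of dimension $\dim K$.
\end{enumerate}

Fix a group $G$ with universe contained in $R^n$ and identity element $1$. We do not assume that $G$ is definable, but only that
\begin{enumerate}
\item[\textbf{(H1)}] $X=\cl(G)$ is definable, and
\item[\textbf{(H2)}] the multiplication and inversion of $G$ are restrictions of definable maps $R^{2n}\to R^n$ and $R^n\to R^n$.
\end{enumerate}
We write these maps as $(x,y)\mapsto xy$ and $x\mapsto x'$. They need not satisfy any identity outside $G$.

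Let $k=\dim X$. A definable set $A\sub X$ is \emph{large} if $\dim(X\sm A)<k$, and a statement holds \emph{for almost all $z$} if it holds on some large set. A finite intersection of large sets is large, and so has dimension $k$. By (D2), if $P(t,z)$ is a definable condition, then so is `$P(t,z)$ for almost all $z$'.

\begin{lemma}\label{transfer}
If $A$ is definable and $G^m\sub A\sub X^m$, then $\dim(X^m\sm A)<mk$. In particular, a definable condition that holds for all $z\in G$ holds for almost all $z$.
\end{lemma}
\begin{proof}
We have $\cl(A)=X^m$, so (D3) applies.
\end{proof}

\begin{defn}
A \emph{germ} is a definable bijection between two large sets, considered up to agreement for almost all $z$. We denote the set of germs by $\Gamma$.
\end{defn}

If $f:A\to B$ is such a bijection and $C$ is large, then $f(A\cap C)$ and $f^{-1}(B\cap C)$ are large, by (D1). Hence composition makes $\Gamma$ a group. For $\gamma\in\Gamma$, we write $\gamma(z)$ for the value of a representative, whose choice does not affect statements about almost all $z$. By the same observation, \emph{a statement true of almost all $z$ is also true of $\gamma(z)$, for almost all $z$.} We use this substitution rule freely.

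\begin{lemma}\label{graph}
Let $\langle H,*\rangle$ be any group, and $\sigma$ any $H$-valued map whose domain contains a large set. Then
$$L_\sigma=\{(\gamma,h)\in\Gamma\times H:\ \sigma(\gamma(z))=h*\sigma(z)\text{ for almost all }z\}$$
is the graph of a homomorphism from a subgroup of $\Gamma$ to $H$. If $\sigma$ is injective, so is this homomorphism.
\end{lemma}
\begin{proof}
The identity belongs to $L_\sigma$. If $(\gamma,h),(\delta,l)\in L_\sigma$, then for almost all $z$,
$$\sigma(\gamma(\delta(z)))=h*\sigma(\delta(z))=h*l*\sigma(z)
\quad\text{and}\quad
\sigma(z)=h*\sigma(\gamma^{-1}(z)).$$
So $L_\sigma$ is a subgroup of $\Gamma\times H$. Let $(\gamma,h)\in L_\sigma$. If $\gamma$ is trivial, then $h$ is trivial, by cancellation in $H$. If $h$ is trivial and $\sigma$ is injective, then $\gamma(z)=z$ for almost all $z$.
\end{proof}

\begin{theorem}\label{comp}
Under \textup{(H1)} and \textup{(H2)}, $G$ is a subgroup of a definable group $K$ with the following properties.
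\begin{enumerate}
\item[(i)] Let $H$ be a definable group and $\sigma:D\to H$ a definable map, where $G\sub D\sub R^n$ and $\sigma_{\res G}$ is a homomorphism. Then $\sigma_{\res G}$ extends to a unique definable homomorphism $\tau:K\to H$. If $\sigma$ is injective, so is $\tau$.
\item[(ii)] $\dim K=k$ and $\cl_K(G)=K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be the definable set of those $a\in X$ such that, for almost all $z$,
\begin{enumerate}
\item[(a)] $az\in X$, $a'z\in X$, and $a'(az)=z=a(a'z)$,
\item[(b)] $(az)z'=a$,
\item[(c)] $a(zw)=(az)w$ for almost all $w$.
\end{enumerate}
If $a,z\in G$, then (a) and (b) hold, and so does (c), by Lemma \ref{transfer}. Applying that lemma to the variable $z$ gives $G\sub V$. Hence $V$ is large.

Let $a\in V$. The maps $z\mapsto az$ and $z\mapsto a'z$ are mutually inverse bijections between the sets
$$\{z\in X: az\in X,\ a'(az)=z\}\quad\text{and}\quad\{z\in X: a'z\in X,\ a(a'z)=z\},$$
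which are large by (a). Let $\lambda_a\in\Gamma$ be the germ of $z\mapsto az$. By (b), $\lambda_a$ determines $a$, so $\lambda:V\to\Gamma$ is injective. For $a,z\in G$, condition (c) says that $\lambda_a\circ\lambda_z=\lambda_{az}$, so $\lambda_{\res G}$ is an embedding. We define
$$K=\text{the subgroup of $\Gamma$ generated by }\{\lambda_a:a\in V\}.$$

\medskip\noindent\textbf{Claim 1.} \emph{If $\gamma\in K$, then $\gamma=\lambda_{\gamma(z)}\circ\lambda_z^{-1}$ for almost all $z$.}
\begin{proof}[Proof of Claim 1]
Let $a\in V$. For almost all $z$, both $z$ and $az$ lie in $V$, and $\lambda_{az}=\lambda_a\circ\lambda_z$ by (c). That is, $(\lambda_a,\lambda_a)\in L_\lambda$, where we take $H=\Gamma$ in Lemma \ref{graph}. Since $L_\lambda$ is a group, it contains $(\gamma,\gamma)$ for every $\gamma\in K$. This is the claim.
\end{proof}

It follows that the map
$$p:V^2\to K,\qquad p(a,b)=\lambda_a\circ\lambda_b^{-1},$$
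is onto. As $p(a,b)$ is the germ of $z\mapsto a(b'z)$, the relations $p(s)=p(t)$ and $p(s)\circ p(t)=p(u)$ on $V^2$ are definable. By (D4), the fibers of $p$ have a definable set of representatives. Since $p(a,1)=\lambda_a$ and $\lambda$ is injective, we may choose $(a,1)$ as the representative of $\lambda_a$, for each $a\in V$. We identify $K$ with this set of representatives, and $R^n$ with $R^n\times\{1\}$. Then $K$ is a definable group, $p$ is a definable map, each $a\in V$ is the element $\lambda_a$ of $K$, and $G\leqslant K$.

\medskip\noindent\textbf{Claim 2.} \emph{The only definable subgroup $K_0\leqslant K$ that contains $G$ is $K$.}
\begin{proof}[Proof of Claim 2]
By Lemma \ref{transfer}, $\lambda_z\in K_0$ for almost all $z$. Given $\gamma\in K$, we therefore also have $\lambda_{\gamma(z)}\in K_0$ for almost all $z$. By Claim 1, $\gamma\in K_0$.
\end{proof}

\noindent (i) By Lemma \ref{transfer}, $D\cap X$ is large. So, by Lemma \ref{graph}, $L_\sigma\cap(K\times H)$ is the graph of a homomorphism $\tau:K_0\to H$, for some $K_0\leqslant K$, and $\tau$ is injective if $\sigma$ is. This graph is definable, because $\tau(p(a,b))=h$ means that $\sigma(a(b'z))=h*\sigma(z)$ for almost all $z$. For $g\in G$, the equation $\sigma(gz)=\sigma(g)*\sigma(z)$ holds for all $z\in G$, hence for almost all $z$. Thus $\tau$ extends $\sigma_{\res G}$, and $K_0=K$ by Claim 2. Uniqueness follows from Claim 2 as well, applied to the subgroup on which two definable extensions agree.

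\medskip\noindent (ii) By Claim 1, each fiber of $p$ projects onto a large set in the second coordinate, and so has dimension at least $k$. By (D2), every definable $Y\sub K$ satisfies
$$\dim Y+k\le\dim p^{-1}(Y)\le 2k.$$
In particular $\dim K\le k$, and equality holds because $V\sub K$. If $\dim Y=k$, then $\dim p^{-1}(Y)=2k$. By Lemma \ref{transfer}, the complement of $p^{-1}(Y)$ in $X^2$ cannot contain $G^2$. As $p(G^2)=G$, this means that $Y$ meets $G$. By (D5), $G$ meets every non-empty open subset of $K$.
\end{proof}

\section{Weakly o-minimal structures}\label{sec-wom}

It remains to check (H1) and (H2) for a group definable in $\CM$. They are routine consequences of Wencel's construction of $\CN$, also recorded in \cite[Fact 3.1]{el}, and we include the verification. Wencel defines, by induction on $n$, certain $\CM$-definable sets $C\sub M^n$, called \emph{strong cells}, together with their \emph{completions} $\overline C\sub N^n$. The structure $\CN$ is the expansion of $\langle N,<\rangle$ by all these completions. We need the following; see \cite[Section 2]{bhp} for a concise account.

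\begin{fact}[Wencel \cite{wen, wen2}]\label{wencel}
The structure $\CN$ is an o-minimal expansion of an ordered group, and:
\begin{enumerate}
\item Every $\CM$-definable set is a finite union of strong cells.
\item If $C\sub M^n$ is a strong cell, then $\overline C$ is a cell of $\CN$, and
$$\overline C\cap M^n=C,\qquad \cl(\overline C)=\cl(C),\qquad \dim\overline C=\dim C.$$
\item A strong cell in $M^{n+1}$ either has infinite fibers over $M^n$, or is the graph of a function on a strong cell $C$. In the second case, its completion is the graph of an extension of that function to $\overline C$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{extend}
Let $A\sub M^n$ and $f:A\to M^m$ be $\CM$-definable. Then $\cl(A)$ is $\CN$-definable, $\dim\cl(A)=\dim A$, and $f$ extends to an $\CN$-definable map $N^n\to N^m$.
\end{lemma}
\begin{proof}
Write $A$ as a finite union of strong cells $A_i$. Then $\cl(A)=\bigcup_i\cl(\overline{A_i})$ is $\CN$-definable. By (D3), its dimension is $\max_i\dim\overline{A_i}=\max_i\dim A_i$. This is $\dim A$, as dimension in $\CM$ also takes finite unions to maxima \cite[Section 4]{mms}.

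To extend $f$, we may assume $m=1$. Write the graph of $f$ as a finite union of strong cells. By Fact \ref{wencel}(3), these are the graphs of restrictions $f_{\res C_j}$, which have $\CN$-definable extensions $f_j:\overline{C_j}\to N$. Send $x\in N^n$ to $f_j(x)$, for the least $j$ with $x\in\overline{C_j}$, and to $0$ if there is no such $j$. Since $\overline{C_j}\cap M^n=C_j$, this map extends $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\sub M^n$. By Lemma \ref{extend}, $G$ satisfies (H1) and (H2) in $\CR=\CN$, with $k=\dim G$. Take $K$ from Theorem \ref{comp}. Then (2) is Theorem \ref{comp}(ii). For (1), apply Theorem \ref{comp}(i) with $D=H\cap N^n$ and $\sigma:D\to H$ the inclusion.
\end{proof}

We end with two comments on the minimality of $K$.

\begin{remark}
Theorem \ref{comp}(i) also gives the variant in \cite[Remark 3.7]{el}. Let $\rho$ be an $\CM$-definable injective map on $G$ that embeds it in an $\CN$-definable group $H$. By Lemma \ref{extend}, $\rho$ and $\rho^{-1}$ have $\CN$-definable extensions $F$ and $E$. Then $F$ is injective on $D=\{x: F(x)\in H,\ E(F(x))=x\}$, and $G\sub D$. Hence $\rho$ extends to an $\CN$-definable embedding $K\to H$.
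\end{remark}

\begin{remark}
For $\tau$ to be injective in Theorem \ref{comp}(i), it is not enough that $\sigma$ be injective on $G$. Let $\CM$ be the expansion of $\langle\mathbb Q,<,+\rangle$ by the relation $y<\sqrt2x$, which is weakly o-minimal and non-valuational \cite{bhp}. The embedding $(x,y)\mapsto x+\sqrt2y$ of $G=\mathbb Q^2$ in $\langle N,+\rangle$ is the restriction of an $\CN$-definable map. But $\dim K=2$, so $K$ has no $\CN$-definable embedding in $\langle N,+\rangle$.
\end{remark}

\end{document}
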